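\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{{\mathbf d}}
\begin{document}
\title{Waists of products of spheres and balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp waist inequality for maps with rectifiable fibers is extended from the sphere to Riemannian products of round spheres and Euclidean balls of arbitrary radii. For two factors of dimension at least two, the waist is computed whenever the dimension and the codimension of the fibers are at least two. For any number of factors, it is computed in all codimensions from two up to the least dimension of a factor. The proofs rest on a sharp inequality for the mean volume of a fiber in a random product metric.
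\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $M$ be a compact Riemannian manifold of dimension $n$, possibly with boundary. Fix $1\le k\le n-1$ and put $d=n-k$. A set is called {\it $d$-rectifiable} if it is a Lipschitz image of a bounded subset of $\R^d$. A continuous map $f$ from $M$ to a smooth $k$-dimensional manifold will be called {\it admissible} if all its fibers are $d$-rectifiable. The {\it waist} of $M$ in codimension $k$ is
$$w_k(M)=\inf_f\ \sup_y\ \Ha^d(f^{-1}(y)),$$
where $\Ha^d$ is the Hausdorff measure and $f$ runs over the admissible maps with all possible targets. A real analytic map is either admissible or has a fiber of infinite measure, so lower bounds for $w_k$ apply to all such maps.

The waist of the round sphere is the volume of an equator $S^d$. This goes back to Almgren \cite{Al}. Gromov \cite{Gr} proved a stronger statement on neighborhoods of fibers, see also \cite{Me} and, for maps to manifolds, \cite{KV}. The problem of finding the exact waist has been solved for few other spaces. Klartag \cite{Kl} treated the cube by transporting the Gaussian measure onto it. Akopyan and Karasev treated Euclidean balls \cite{AK1} and balls of constant curvature \cite{AK2}. Rectangular flat tori are considered by Akopyan, Hubard and Karasev in \cite{AHK}.

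For products of spheres and balls of higher dimension, the case $k=1$ follows from Barthe's solution of the isoperimetric problem for sets of half the volume \cite{Ba}. For fibers of small dimension, comparison with a ball of constant curvature as in \cite{AK2} can give the exact value. The transportation method gives a nonlinear version of Vaaler's inequality \cite{Va} for products of balls, see \cite{AHK}, where it is noted that this bound is not tight in general. To our knowledge, the waist was unknown already for $S^3\times S^3$ and $k=2$.

From now on $M=M_1\times\ldots\times M_m$, where $(M_i,g_i)$ is a round sphere or a closed Euclidean ball of dimension $n_i\ge1$ and radius $r_i$. For $1\le j\le n_i$ let $v_i(j)$ be the volume of the $j$-dimensional sphere, respectively ball, of radius $r_i$. In both cases put $v_i(0)=1$. Let $\mathcal D$ be the set of integer vectors $\dd=(d_1,\ldots,d_m)$ with $0\le d_i\le n_i$ and $\sum d_i=d$. Put
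$$v(\dd)=v_1(d_1)\cdots v_m(d_m),\qquad W=\min_{\dd\in\mathcal D}v(\dd).$$
For $\dd\in\mathcal D$ let $f_\dd$ be the product of the following maps of the factors. If $d_i>0$, take the orthogonal projection of $M_i$ to $\R^{n_i-d_i}$. If $d_i=0$, take the identity map of the sphere or the inclusion of the ball in $\R^{n_i}$. The largest fiber of $f_\dd$ has volume $v(\dd)$, hence $w_k(M)\le W$. Our main result is the opposite inequality.

\begin{theorem}\label{main}
The equality $w_k(M)=W$ holds in each of the following cases:

{\rm (i)} $m=2$ and $n_1,n_2,k,d\ge2$;

{\rm (ii)} $m$ is arbitrary and $2\le\min(k,d)\le\min_i n_i$.
\end{theorem}

\noindent
We do not obtain the exact value for three or more factors in the intermediate codimensions. There the waist is determined up to a factor that is independent of the dimensions and the radii.

\begin{theorem}\label{rough}
For every $M$ and every $k$ one has $W/m!\le w_k(M)\le W$.
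\end{theorem}

Both theorems follow from an inequality which is sharp without any restrictions. We use the Gaussian probability density $\gamma(u)=e^{-\pi|u|^2}$ in all dimensions. Define independent random variables $\beta_1,\ldots,\beta_m$ by
$$\beta_i=\begin{cases}\max(\zeta_i,0)/r_i,\ \ \zeta_i\in\R,&\text{if $M_i$ is a sphere,}\\
|\zeta_i|/r_i,\ \ \zeta_i\in\R^2,&\text{if $M_i$ is a ball,}\end{cases}$$
where $\zeta_i$ has density $\gamma$. For a $d$-dimensional subspace $T\subset T_xM$ let $J_\beta(T)$ be the volume of a unit cube of $T$, measured by the non-negative quadratic form $\sum\beta_i^2g_i$. Put $\Omega(T)=\E\,J_\beta(T)$, and for a compact $d$-rectifiable set $E\subset M$ write
$$\int_E\Omega=\int_E\Omega(T_xE)\,d\Ha^d(x).$$

\begin{theorem}\label{random}
Every admissible map $f$ on $M$ satisfies
$$\sup_y\int_{f^{-1}(y)}\Omega\ \ge\ 1.$$
Equality holds for all the maps $f_\dd$, $\dd\in\mathcal D$.
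\end{theorem}

Theorem \ref{random} is proved in Sect.\,\ref{models} by lifting $f$ to a Gaussian space. The lifting follows the idea of \cite{Kl}, and for a ball it involves the Archimedes projection used in \cite{AK1}. The difference is that we average the volume distortion over the fibers of the lift instead of bounding it by a Lipschitz constant. This averaging is done factor by factor, as in the multiplication of Crofton densities in \cite{AKa}. Theorems \ref{main} and \ref{rough} are deduced in Sect.\,\ref{comparison}. Explicit formulae and an application to linear sections are given in Sect.\,\ref{examples}.

\section{Preliminaries}\label{prelim}

\noindent
{\it Volume densities.} Let $V$ be a Euclidean space and $h$ a non-negative quadratic form on $V$. For a subspace $T\subset V$ put $J_h(T)=\det(h|_T)^{1/2}$, where the determinant is taken in an orthonormal basis. Fischer's inequality gives
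\begin{equation}\label{fischer}
J_h(T'\oplus T'')\le J_h(T')\,J_h(T'')
\end{equation}
for orthogonal subspaces $T',T''$.

Let $V=V_1\oplus\ldots\oplus V_m$ be an orthogonal sum, where $V_i$ has dimension $n_i$ and metric $g_i$. For $b\in[0,\infty)^m$ and $h=\sum b_i^2g_i$ we write $J_b$ for $J_h$. We put $b^\dd=\prod b_i^{d_i}$, with $0^0=1$. Let $\xi$ be a unit $d$-vector of a $d$-dimensional subspace $T$, and let $\xi_\dd$ be its component in $\bigwedge^{d_1}V_1\otimes\ldots\otimes\bigwedge^{d_m}V_m$. Then
\begin{equation}\label{binet}
J_b(T)^2=\sum_{\dd\in\mathcal D}|\xi_\dd|^2\,b^{2\dd},\qquad \sum_{\dd\in\mathcal D}|\xi_\dd|^2=1.
\end{equation}
The Hodge star is an isometry that replaces each $d_i$ by $n_i-d_i$. Therefore, if all $b_i$ are positive,
\begin{equation}\label{dual}
J_b(T)=b_1^{n_1}\cdots b_m^{n_m}\,J_{(1/b_1,\ldots,1/b_m)}(T^\perp).
\end{equation}

\medskip
\noindent
{\it Moments.} Integration of $\gamma$ in polar coordinates gives $\int_0^\infty t^je^{-\pi t^2}dt=1/\vol(S^j)$. Since $\vol(S^{j+1})=2\pi\vol(B^j)$, we get $\E\,\beta_i^j=1/v_i(j)$ for both kinds of factors and all $0\le j\le n_i$. By independence,
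\begin{equation}\label{moments}
\E\,\beta^\dd=1/v(\dd),\qquad \dd\in\mathcal D.
\end{equation}

\medskip
\noindent
{\it Integration over fibers.} A continuous map $p:\R^N\to M$ will be called a {\it piecewise submersion} if $\R^N$ has a finite Borel partition with the following property. On each piece, $p$ coincides with a smooth submersion to the interior of $M$ that is defined near the closure of this piece. For $u\in\R^N$ and $x=p(u)$, the submersion of the piece containing $u$ defines a positive definite form on $T_xM$, namely
$$h_u(\xi)=\min\{|z|^2\ :\ dp_u(z)=\xi\}.$$

\begin{lemma}\label{fibers}
Let $p$ be a piecewise submersion and $E\subset M$ a compact $d$-rectifiable set. Then bounded subsets of $p^{-1}(E)$ are $(N-k)$-rectifiable and
$$\int_{p^{-1}(E)}\gamma\,d\Ha^{N-k}=\int_E\Bigl(\int_{p^{-1}(x)}J_{h_u}(T_xE)\,\gamma(u)\,d\Ha^{N-n}(u)\Bigr)d\Ha^d(x).$$
\end{lemma}

\begin{proof}
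We may work on one piece. A bounded part of it is covered by finitely many relatively compact charts in which the submersion is a projection. In such a chart the preimage of $E$ is the product of a subset of $E$ and a cube. This proves the first assertion. It also shows that the approximate tangent space of the preimage is $dp_u^{-1}(T_xE)$ almost everywhere.

The orthogonal complement of ${\rm Ker}\,dp_u$ in this tangent space is mapped isometrically onto $(T_xE,h_u)$. Thus the restriction $p^{-1}(E)\to E$ has Jacobian $1/J_{h_u}(T_xE)$. It remains to apply the coarea formula \cite[3.2.22]{Fe}.
\end{proof}

\noindent
{\it The Gaussian waist.} Denote by $C_t$ the $t$-neighborhood of a set $C$. We use two known results.

\smallskip
(A) Let $S$ be a round sphere of dimension greater than $k$, and let $F$ be a continuous map from $S$ to a $k$-dimensional manifold. Then some fiber $C$ of $F$ satisfies $\vol(C_t)\ge\vol(S'_t)$ for all $t>0$, where $S'\subset S$ is an equator of codimension $k$. This is the extension of Gromov's theorem given in \cite[Theorem 1.1]{KV}.

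\smallskip
(B) If $C\subset\R^N$ is compact and $(N-k)$-rectifiable, then $\vol(C_t)/(\vol(B^k)t^k)$ tends to $\Ha^{N-k}(C)$ as $t\to0$, see \cite[3.2.39]{Fe}.

\smallskip
They imply the following form of the Gaussian waist inequality of \cite{Gr}. The passage from spheres to the Gaussian measure is classical.

\begin{lemma}\label{gauss}
Let $F$ be a continuous map from $\R^N$ to a $k$-dimensional manifold, where $k<N$. Assume that bounded subsets of its fibers are $(N-k)$-rectifiable. Then
$$\sup_y\int_{F^{-1}(y)}\gamma\,d\Ha^{N-k}\ge1.$$
\end{lemma}

\begin{proof}
For $L>N+2$ let $S\subset\R^L$ be the sphere of radius $R=\sqrt{L/2\pi}$ centered at $0$, and let $P:S\to\R^N$ be the coordinate projection. The image of the normalized volume under $P$ has the continuous density
$$\gamma_L(u)=c_L\,(1-2\pi|u|^2/L)_+^{(L-N-2)/2},$$
where $c_L\to1$ as $L\to\infty$. The ratio $\gamma_L/\gamma$ is largest at $2\pi|u|^2=N+2$, so its maximum $K_L$ tends to $1$.

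Apply (A) to $F\circ P$. Let $y$ be the resulting point and put $C=F^{-1}(y)\cap\{|u|\le R\}$. Since $P$ does not increase distances,
$$\int_{C_t}\gamma_L\,du\ \ge\ \vol(S'_t)/\vol(S).$$
Divide by $\vol(B^k)t^k$ and let $t\to0$. The right-hand side tends to $\vol(S')/\vol(S)$.

To estimate the left-hand side, fix $\delta>0$. For small $t$ and all $a>0$, uniform continuity gives
$$C_t\cap\{\gamma_L\ge a\}\subset(C\cap\{\gamma_L\ge a-\delta\})_t.$$
Take volumes and integrate over $0<a\le\max\gamma_L$. By (B) and dominated convergence, the upper limit of the left-hand side is at most $\int_C(\gamma_L+\delta)\,d\Ha^{N-k}$. As $\delta$ is arbitrary, we obtain
$$K_L\int_{F^{-1}(y)}\gamma\,d\Ha^{N-k}\ \ge\ \frac{\vol(S')}{\vol(S)}=\Bigl(\frac2L\Bigr)^{k/2}\frac{\Gamma(L/2)}{\Gamma((L-k)/2)}.$$
The last expression tends to $1$ as $L\to\infty$.
\end{proof}

\section{Gaussian lifts and random metrics}\label{models}

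The proof of Theorem \ref{random} requires one lift for each factor. We first list its properties and derive the theorem. The lifts are constructed afterwards.

\begin{proposition}\label{lift}
For each factor $M_i$ and each $\eta\in(0,1)$ there exist a piecewise submersion $p_i:\R^{N_i}\to M_i$, a Borel function $b_i:\R^{N_i}\to(0,\infty)$ and a finite measure $\mu_{i,\eta}$ on $[0,\infty)$ with the following properties. Let $\sigma_j(u)^2$, $1\le j\le n_i$, be the eigenvalues of $h_u$ with respect to $g_i$, and put
$$\lambda_i(u)=\prod_j\max\bigl(1,\sigma_j(u)/b_i(u)\bigr).$$

{\rm (a)} For every $x\in M_i$, the image under $b_i$ of the measure $\lambda_i\gamma\,d\Ha^{N_i-n_i}$ on $p_i^{-1}(x)$ does not exceed $\mu_{i,\eta}$.

{\rm (b)} Each moment of $\mu_{i,\eta}$ is bounded in $\eta$, and $\mu_{i,\eta}$ converges weakly to the distribution of $\beta_i$ as $\eta\to0$.
\end{proposition}

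\noindent
{\it Proof of Theorem \ref{random}.} Fix $\eta$ and put $N=\sum N_i$. The product $p=p_1\times\ldots\times p_m$ is a piecewise submersion $\R^N\to M$. Its fibers are the products of the fibers of the maps $p_i$, and $h_u=\bigoplus h_{u_i}$.

Put $b(u)=(b_1(u_1),\ldots,b_m(u_m))$. A linear map expands the volume on a subspace at most by the product of those of its singular values that exceed $1$. Applied to the identity map from $(T_xM,\sum b_i(u_i)^2g_i)$ to $(T_xM,h_u)$, this gives
$$J_{h_u}(T)\le\lambda_1(u_1)\cdots\lambda_m(u_m)\,J_{b(u)}(T).$$
By Fubini's theorem and property (a), for every $x\in M$ and every $d$-dimensional $T\subset T_xM$ we have
$$\int_{p^{-1}(x)}J_{h_u}(T)\,\gamma\,d\Ha^{N-n}\ \le\ \Omega_\eta(T):=\int J_b(T)\,d\mu_{1,\eta}(b_1)\cdots d\mu_{m,\eta}(b_m).$$
By Lemma \ref{fibers}, the map $F=f\circ p$ satisfies the assumptions of Lemma \ref{gauss}. The two lemmas together yield
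\begin{equation}\label{approx}
\sup_y\int_{f^{-1}(y)}\Omega_\eta\ge1.
\end{equation}

We may regard $\Omega_\eta$ and $\Omega$ as functions on one Grassmannian, independent of $x$. Property (b) implies that $\Omega_\eta\to\Omega$ pointwise. By (\ref{binet}), $J_b$ is a Lipschitz function of the unit $d$-vector $\xi$, with constant $\max_ib_i^d$. Hence the functions $\Omega_\eta$ are equicontinuous and the convergence is uniform. The continuous function $\Omega$ is positive, because with positive probability all $\beta_i$ are positive. Thus $\Omega_\eta/\Omega\to1$ uniformly, and (\ref{approx}) gives the required inequality.

On a fiber of $f_\dd$ we have $J_\beta=\beta^\dd$ almost everywhere, so $\Omega=1/v(\dd)$ by (\ref{moments}). The largest fiber has volume $v(\dd)$, which proves the assertion on equality.
\hfill$\square$

\medskip
\noindent
{\it Proof of Proposition \ref{lift}.} We omit the index $i$, so that $n$ is now the dimension of the factor. By scaling we may assume that $r=1$.

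\medskip
\noindent
{\it The ball.} Let $N=n+2$ and write $u=(u',u'')\in\R^n\times\R^2$. Put
$$\rho=\sqrt{|u|^2+\eta^2},\qquad p(u)=u'/\rho,\qquad b(u)=\rho.$$
With $x=p(u)$ we have
\begin{equation}\label{coord}
(1-|x|^2)\rho^2=|u''|^2+\eta^2,\qquad u'=\sqrt{|u''|^2+\eta^2}\ \frac{x}{\sqrt{1-|x|^2}}.
\end{equation}
Thus $(x,u'')$ are global smooth coordinates on $\R^N$, and $p$ is a submersion onto the open ball. The differential of $u\mapsto u/\rho$ has norm at most $1/\rho$, so the same holds for $dp_u$. Hence all $\sigma_j\ge\rho$ and $\lambda=\rho^{-n}\prod\sigma_j$.

The measure $\prod\sigma_j\,d\Ha^2$ on a fiber is the quotient of the volume element $du$ by $dx$. By (\ref{coord}) it equals
$$\det\Bigl(\frac{\partial u'}{\partial x}\Bigr)\,du''=\frac{\rho^n}{1-|x|^2}\,du''=\rho^{n+1}\,d\rho\,d\varphi,$$
where $\varphi$ is the polar angle of $u''$. Also $\gamma(u)=e^{\pi\eta^2}e^{-\pi\rho^2}$. Therefore (a) holds with
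$$d\mu_\eta(\rho)=e^{\pi\eta^2}\,2\pi\rho\,e^{-\pi\rho^2}d\rho.$$
This is the distribution of $\beta$ multiplied by $e^{\pi\eta^2}$, whence (b).

\medskip
\noindent
{\it The sphere.} Let $N=n+1$ and write $u=(w,s)\in\R^n\times\R$. We start from the radial projection and remove its singularity by a change in a thin tube around the negative $s$-axis. This is a version of the dipole construction for maps to spheres, cf.\ \cite{BCL}.

For $u\ne0$ let $\theta(u)\in[0,\pi]$ be the angle between $u$ and the north pole $(0,1)$. The function $a(u)=|u|\sin\theta/\theta$ is continuous on $\R^N$, if we put $\sin 0/0=1$ and $a(0)=0$. For a small $\varepsilon>0$, to be chosen below, let $A=\{a\ge\varepsilon\}$ and $B=\{a<\varepsilon\}$. Define
$$p_0(u)=u/|u|\ \ \text{on }A,\qquad p_0(u)=\exp(w/\varepsilon)\ \ \text{on }B,$$
where $\exp:\R^n\to S^n$ is the exponential map at the north pole. On $\{a=\varepsilon\}$ we have $|w|=\varepsilon\theta$, so the two formulae agree there. The set $\{a\le\varepsilon\}$ lies in the open cylinder $|w|<\pi\varepsilon$, on which the second formula defines a submersion. Hence $p_0$ is a piecewise submersion.

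The map $p_0$ omits the south pole. Let $z$ be any other point of $S^n$, and put $\Theta=\theta(z)$ and $\kappa=\Theta/\sin\Theta$. The fiber $p_0^{-1}(z)$ consists of two half-lines,
$$\{tz:\ t\ge\varepsilon\kappa\}\subset A\qquad\text{and}\qquad\{(\varepsilon\exp^{-1}z,\,s):\ s<\varepsilon\kappa\cos\Theta\}\subset B.$$
On the first one, the form $h_u$ of $p_0$ equals $|u|^2g$. On the second one it does not exceed $\varepsilon^2\kappa^2g$, since the differential of $\exp^{-1}$ at $z$ has norm at most $\kappa$.

The number $\varepsilon\kappa$ is not small near the south pole. We correct this by a diffeomorphism of the sphere. Choose a smooth bijection $\psi$ of $[0,\pi]$ such that $0<\psi'\le1+\eta$ and $\psi(t)\le t$, with $\psi(t)=\eta t/2$ near $0$ and $\psi(t)=t$ for $t\ge\pi/2$. Let $\chi:S^n\to S^n$ preserve the meridians and replace the distance $t$ from the south pole by $\psi(t)$. The singular values of $d\chi$ are $\psi'(t)$ and $\sin\psi(t)/\sin t\le1$. Hence $\|d\chi\|\le1+\eta$ everywhere. Moreover, there is $\delta\in(0,\pi/3)$ such that $\|d\chi_x\|\le\eta$ whenever $\theta(\chi(x))\ge\pi-\delta$. Now put
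$$\varepsilon=\frac{\eta\sin\delta}{\pi},\qquad p=\chi^{-1}\circ p_0,\qquad
b(u)=\begin{cases}(1+\eta)|u|&\text{on }A,\\ 2\eta(1+|s|)&\text{on }B.\end{cases}$$

We claim that $h_u\le b(u)^2g$ for the map $p$, so that $\lambda=1$. The form $h_u$ of $p$ is the pull-back under $\chi$ of the form of $p_0$, which proves the claim on $A$. Let $u\in B$, $x=p(u)$ and $z=\chi(x)$. We have to show that $\varepsilon\kappa\|d\chi_x\|\le b(u)$. If $\Theta<\pi-\delta$, then $\kappa\le\pi/\sin\delta$ and $\varepsilon\kappa\|d\chi_x\|\le2\eta$. If $\Theta\ge\pi-\delta$, then $s<\varepsilon\kappa\cos\Theta\le-\varepsilon\kappa/2$ and $\varepsilon\kappa\|d\chi_x\|\le2\eta|s|$. The claim follows.

On the first half-line of a fiber, $\gamma=e^{-\pi t^2}$ with $t>0$. On the second one, $\gamma\le e^{-\pi s^2}$ and $s<\varepsilon\Theta\cot\Theta\le\varepsilon<\eta$. Thus (a) holds for the measure defined by
$$\int\phi\,d\mu_\eta=\int_0^\infty\phi\bigl((1+\eta)t\bigr)e^{-\pi t^2}dt+\int_{-\infty}^\eta\phi\bigl(2\eta(1+|s|)\bigr)e^{-\pi s^2}ds.$$
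Its moments are bounded in $\eta$. For bounded continuous $\phi$, the right-hand side tends to $\int_0^\infty\phi(t)e^{-\pi t^2}dt+\phi(0)/2=\E\,\phi(\beta)$. This proves (b).
\hfill$\square$

\section{Comparison with the Riemannian volume}\label{comparison}

By Theorem \ref{random} we have
\begin{equation}\label{maxomega}
w_k(M)\ge1/\max_T\Omega(T).
\end{equation}
So we need to know when the maximum of $\Omega$ is attained on a sum of subspaces of the factors. We use the notation of Sect.\,\ref{prelim} with $V=T_xM$ and $V_i=T_{x_i}M_i$.

\begin{proposition}\label{monomials}
In the cases {\rm (i)} and {\rm (ii)} of Theorem \ref{main}, for every $d$-dimensional subspace $T\subset V$ there are $\dd^1,\ldots,\dd^m\in\mathcal D$ and numbers $q_i\ge0$ with $\sum q_i=1$, such that
$$J_b(T)\le\sum_iq_i\,b^{\dd^i}\qquad\text{for all }b\in[0,\infty)^m.$$
The vectors $\dd^i$ do not depend on $T$.
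\end{proposition}

\noindent
{\it Proof of Theorem \ref{main}.} Put $b=\beta$ in Proposition \ref{monomials} and take expectations. By (\ref{moments}),
$$\Omega(T)\le\sum_i\frac{q_i}{v(\dd^i)}\le\frac1{\min_iv(\dd^i)}.$$
Now (\ref{maxomega}) gives $w_k(M)\ge\min_iv(\dd^i)\ge W$. Since $w_k(M)\le W$, we conclude that
\begin{equation}\label{value}
w_k(M)=W=\min_iv(\dd^i).
\end{equation}
\hfill$\square$

\medskip
\noindent
{\it Proof of Theorem \ref{rough}.} By (\ref{binet}), $J_b(T)\le\max_{\dd\in\mathcal D}b^\dd$. To find a maximizing vector, arrange the $b_i$ in decreasing order and, in this order, make each $d_i$ as large as possible. The vector so obtained depends only on the ordering. Hence $J_b(T)$ is bounded by a fixed sum of at most $m!$ monomials $b^\dd$ with $\dd\in\mathcal D$. By (\ref{moments}) we get $\Omega\le m!/W$, and (\ref{maxomega}) applies.
\hfill$\square$

\medskip
Proposition \ref{monomials} is reduced to the following lemma.

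\begin{lemma}\label{convex}
Let $U\subset V$ be a subspace of dimension $l\ge2$. Then there are $q_i\ge0$ with $\sum q_i=1$, such that $J_b(U)\le\sum q_ib_i^l$ for all $b\in[0,\infty)^m$.
\end{lemma}

\begin{proof}
Regard $g_i$ as a quadratic form on $V$ and put $q_i={\rm tr}(g_i|_U)/l$. Then $q_i\ge0$ and $\sum q_i=1$. The inequality between the geometric and the arithmetic mean of eigenvalues gives $J_b(U)\le(\sum q_ib_i^2)^{l/2}$. Since $l\ge2$, the function $t\mapsto t^{l/2}$ is convex, and the assertion follows.
\end{proof}

\noindent
{\it Proof of Proposition \ref{monomials}.} If $2\le d\le\min n_i$, apply the lemma to $U=T$. The vector $\dd^i$ has $d$ in the $i$-th place and zeros elsewhere.

If $2\le k\le\min n_i$, apply the lemma to $U=T^\perp$ and the numbers $1/b_i$. By (\ref{dual}),
$$J_b(T)\le\sum_iq_i\,b_i^{n_i-k}\prod_{j\ne i}b_j^{n_j}$$
when all $b_i$ are positive. By continuity this holds for all $b$. The vector $\dd^i$ is obtained from $(n_1,\ldots,n_m)$ by subtracting $k$ in the $i$-th place. This settles case (ii).

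In case (i) put $t_i=\max(0,n_i-k)$. Since $T$ has codimension $k$, we can choose subspaces $T_i\subset T\cap V_i$ of dimension $t_i$. Let $U$ be the orthogonal complement of $T_1\oplus T_2$ in $T$. Its dimension is
$$l=d-t_1-t_2=\min(n_1,k)+\min(n_2,k)-k=\min(n_1,n_2,k,d)\ge2.$$
By (\ref{fischer}) and the lemma,
$$J_b(T)\le b_1^{t_1}b_2^{t_2}\,(q_1b_1^l+q_2b_2^l).$$
Finally, $t_i+l=\min(n_i,d)$. Therefore $\dd^1=(t_1+l,\,t_2)$ and $\dd^2=(t_1,\,t_2+l)$ belong to $\mathcal D$.
\hfill$\square$

\medskip
Lemma \ref{convex} fails for $l=1$. This is why the cases $k=1$ and $d=1$, mentioned in the introduction, are absent from Theorem \ref{main}.

\section{Examples}\label{examples}

\noindent
{\it Products of spheres.} Write $s_j$ for the volume of the unit sphere $S^j$.

\begin{corollary}\label{spheres}
Let $M$ be the product of spheres of dimensions $n_i$ and radii $r_i$, and let $2\le k<\min n_i$. Then
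$$w_k(M)=\vol(M)\cdot\min_i\frac{s_{n_i-k}}{r_i^k\,s_{n_i}}.$$
The value does not change if only maps to $\R^k$ are allowed.
\end{corollary}

\begin{proof}
This is formula (\ref{value}). Each map $f_{\dd^i}$ is a linear projection of one factor to $\R^k$.
\end{proof}

\noindent
In particular, $w_2(S^3\times S^3)=4\pi^3$. For two unit spheres of the same dimension $a\ge2$, formula (\ref{value}) gives
$$w_k(S^a\times S^a)=\begin{cases}s_a\,s_{a-k},&2\le k<a,\\ s_{2a-k},&a\le k\le2a-2.\end{cases}$$
For an example in which $k$ lies between the dimensions of the factors, take the product of a $2$-sphere of radius $r$ and the unit $4$-sphere, with $k=3$. Then $\dd^1=(2,1)$, $\dd^2=(0,3)$, and the waist equals $2\pi^2\min(4r^2,1)$.

If the minimizing vector has $d_i=0$ for a spherical factor, then this sphere is a factor of the target of $f_\dd$. In that case our lower bound still holds for maps to $\R^k$, but we do not claim that it is optimal for them.

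\medskip
\noindent
{\it Products of balls.} Here all the maps $f_\dd$ are linear. Thus Theorem \ref{main} also determines the smallest central section.

\begin{corollary}\label{sections}
Let $M\subset\R^n$ be a product of Euclidean balls centered at the origin, and let the dimensions satisfy {\rm (i)} or {\rm (ii)} of Theorem \ref{main}. Then the least volume of a section of $M$ by a linear subspace of codimension $k$ equals $W$, and so coincides with the waist $w_k(M)$.
\end{corollary}

\begin{proof}
Let $T$ be a linear subspace of codimension $k$. The orthogonal projection of $M$ to $T^\perp$ is admissible. By the Brunn--Minkowski inequality and central symmetry, its largest fiber is $M\cap T$. Hence $\Ha^d(M\cap T)\ge W$. The value $W$ is attained on a coordinate subspace.
\end{proof}

\noindent
For instance, every central section of codimension $2$ of the product of two unit balls $B^3\times B^3$ has volume at least $8\pi/3=8.37\ldots$, and this bound is attained. Vaaler's inequality \cite{Va} gives $(4\pi/3)^{4/3}=6.75\ldots$ in this case.

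\end{document}
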